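# A short proof of the Fefferman–Sato estimates for the Marcinkiewicz square function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sato's theorem on the square function of Marcinkiewicz type for non-isotropic dilations. It covers the weak type endpoint and the whole strong type range. The only inputs are the maximal theorem and the ordinary Littlewood–Paley inequality for the area function. The critical exponent comes from splitting a single one-dimensional integral.

## 1. The theorem

Let $A_t=\operatorname{diag}(t^{a_1},\dots,t^{a_n})$ with all $a_j\ge1$, and put $\gamma=a_1+\dots+a_n$. For $x\neq0$ let $\rho(x)$ be the unique $t>0$ with $|A_t^{-1}x|=1$, and let $\rho(0)=0$. For $0<\alpha<1$ define

$$
\widehat{I_\alpha f}(\xi)=(2\pi\rho(\xi))^{-\alpha}\hat f(\xi),\qquad
D_\alpha f(x)=\left(\int_{\mathbb R^n}\frac{|I_\alpha f(x+h)-I_\alpha f(x)|^2}{\rho(h)^{\gamma+2\alpha}}\,dh\right)^{1/2}.
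$$

**Theorem 1** (Sato [10]). *Let $0<\alpha<1$ and suppose that $p_0=2\gamma/(\gamma+2\alpha)>1$. Then:*

1. *$\|D_\alpha f\|_p\le C_p\|f\|_p$ for $p_0<p<\infty$;*
2. *$|\{D_\alpha f>\lambda\}|\le C\lambda^{-p_0}\|f\|_{p_0}^{p_0}$ for all $\lambda>0$.*

### Previous work

For $\rho(x)=|x|$, part 1 is due to Stein [12]. Part 2 was stated by Fefferman [5], and Chanillo and Wheeden [3] proved a weighted version using harmonic extensions; see the account in [10]. Wang [13] extended the Euclidean endpoint estimate to $q$-th powers of differences, $2\le q<\infty$. Strong type estimates for non-isotropic dilations also appear in Seeger's characterization of Triebel–Lizorkin spaces by differences [11].

The only proof of the full non-isotropic theorem that I know is Sato's. For the endpoint it uses:

- a Whitney covering and a Calderón–Zygmund decomposition in $L^{p_0}$;
- five decay estimates for a non-isotropic Poisson kernel and its derivatives;
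- the Hardy–Littlewood–Sobolev inequality;
- a splitting of the bad part into three integrals, two of which are split again.

The range $p_0<p\le2$ then follows from Plancherel's theorem and interpolation. For $p>2$ there is a separate argument, using the weighted Littlewood–Paley inequality, self-improvement of $A_1$ weights, and interpolation with change of measure.

### What is new

The contribution of this note is the proof. We compare $D_\alpha f$ directly with an ordinary area function $S$ of $f$, and show that

$$
|\{D_\alpha f>\lambda\}|\le C\int_{\mathbb R^n}\min\big\{(S/\lambda)^2,(S/\lambda)^{p_0}\big\}\,dx. \tag{1}
$$

This gives both the endpoint and the range $p_0<p<2$. The identity behind (1) also gives $p\ge2$ in one line. The four ingredients listed above and both interpolation arguments are not needed, and the Littlewood–Paley inequality is used only without weights. The endpoint rests on the elementary Lemma 2 below.

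Several ideas are borrowed. We use a form of Calderón's reproducing formula, and separate small from large scales as is usual for differences (compare [11]). Deriving bounds from the area function by discarding a level set of a maximal function and applying Fubini's theorem is familiar from work on $g_\lambda^*$ by Calderón–Torchinsky [2] and Aguilera–Segovia [1]. The optimization in Lemma 2 is Hedberg's device [8]. No theorem about $g_\lambda^*$ or about differences is used.

## 2. Notation and two standard facts

The function $\rho$ is even and smooth away from $0$. It satisfies (see [2])

$$
\rho(A_tx)=t\rho(x),\qquad \rho(x+y)\le\rho(x)+\rho(y),\qquad |x|\le\rho(x)\ \text{ if }\rho(x)\le1 .
$$

The ball $B(x,r)=\{y:\rho(x-y)<r\}$ has measure $cr^\gamma$. We write $\langle F\rangle_B=|B|^{-1}\int_BF$ and $MF(x)=\sup_{B\ni x}\langle|F|\rangle_B$. For a kernel $\psi$ we put $\psi_t(x)=t^{-\gamma}\psi(A_t^{-1}x)$. Constants implicit in $\lesssim$ depend only on the dilations, the exponents and fixed auxiliary kernels.

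**(M) The maximal theorem** [4]. *$M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le\infty$.*

**(LP) The Littlewood–Paley inequality** [7, Chapter 7]. *Let $\hat\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$, and put*

$$
s_t(x)=\big\langle|\psi_t*f|^2\big\rangle_{B(x,2t)}^{1/2},\qquad
S(x)=\left(\int_0^\infty s_t(x)^2\,\frac{dt}t\right)^{1/2}.
$$

*Then $\|S\|_p\lesssim\|f\|_p$ for every $1<p<\infty$.*

Neither fact involves $\alpha$ or $p_0$. The appendix recalls the routine derivation of (LP) from the basic theorem on singular integrals.

## 3. Proof of Theorem 1

Let $f$ be a Schwartz function and put $u=I_\alpha f$. We pass to general $f$ at the end.

### Step 1. A reproducing formula

Fix $\phi\in C_c^\infty(B(0,1))$ with $\int\phi=1$, and $\varepsilon>0$ such that $\hat\phi\ne0$ on $\{\rho\le\varepsilon\}$. Take $\Phi\in C_c^\infty((0,\varepsilon))$ with $\int_0^\infty\Phi(t)\,dt/t=1$. Define

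$$
\hat\psi=\frac{(2\pi\rho)^{-\alpha}\,\Phi(\rho)}{\hat\phi}\in C_c^\infty(\mathbb R^n\setminus\{0\}),\qquad f_t=\phi_t*\psi_t*f,
$$

and let $s_t$ and $S$ be as in (LP). Then $t^\alpha\widehat{f_t}(\xi)=\Phi(t\rho(\xi))\hat u(\xi)$. Since $\alpha<\gamma$, we have $\hat u\in L^1$. Fourier inversion therefore gives

$$
u(x)=\int_0^\infty t^\alpha f_t(x)\,\frac{dt}t, \tag{2}
$$

with absolute convergence at every $x$.

Suppose that $\rho(x-y)\le t$. The functions $\phi_t(x-\cdot)$ and $\phi_t(y-\cdot)$ are supported in $B(x,2t)$ and bounded by $Ct^{-\gamma}$. They differ by at most $Ct^{-\gamma}|A_t^{-1}(x-y)|\le Ct^{-\gamma}\rho(x-y)/t$. By the Cauchy–Schwarz inequality,

$$
|f_t(y)|\lesssim s_t(x),\qquad |f_t(y)-f_t(x)|\lesssim\frac{\rho(x-y)}t\,s_t(x)\qquad\text{if }\rho(x-y)\le t. \tag{3}
$$

### Step 2. Reduction to small scales

Define

$$
H_r(y)=\int_0^1\sigma^\alpha|f_{\sigma r}(y)|\,\frac{d\sigma}\sigma,\qquad
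T(x)=\left(\int_0^\infty\langle H_r^2\rangle_{B(x,r)}\,\frac{dr}r\right)^{1/2}.
$$

Since $\rho(h)^{-\gamma-2\alpha}=(\gamma+2\alpha)\int_{\rho(h)}^\infty r^{-\gamma-2\alpha}\,dr/r$, we have

$$
D_\alpha f(x)^2=c\int_0^\infty\big\langle r^{-2\alpha}|u-u(x)|^2\big\rangle_{B(x,r)}\,\frac{dr}r .
$$

Let $y\in B(x,r)$ and substitute $t=\sigma r$ in (2). Apply (3) to $f_t(x)$ when $\sigma<1$, and to $f_t(y)-f_t(x)$ when $\sigma\ge1$. This gives

$$
r^{-\alpha}|u(y)-u(x)|\le H_r(y)+C\int_0^\infty\min(\sigma^\alpha,\sigma^{\alpha-1})\,s_{\sigma r}(x)\,\frac{d\sigma}\sigma .
$$

The last term does not depend on $y$. By Minkowski's inequality and $0<\alpha<1$, its norm in $L^2(dr/r)$ is at most $CS(x)$. Hence

$$
D_\alpha f\lesssim T+S. \tag{4}
$$

### Step 3. The key lemma

For $d\ge0$ put

$$
V(y,d)=\left(\int_d^\infty H_r(y)^2\,\frac{dr}r\right)^{1/2}.
$$

**Lemma 2.** *We always have $V(y,d)\lesssim S(y)$. If $d,\lambda>0$ and $\langle S^{p_0}\rangle_{B(y,d)}\le2\lambda^{p_0}$, then also*

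$$
V(y,d)^2\lesssim\lambda^{2-p_0}S(y)^{p_0}.
$$

*Proof.* Minkowski's inequality gives

$$
V(y,d)\le\int_0^1\sigma^\alpha G(\sigma)\,\frac{d\sigma}\sigma,\qquad
G(\sigma)=\left(\int_{\sigma d}^\infty|f_t(y)|^2\,\frac{dt}t\right)^{1/2}.
$$

By (3), $G(\sigma)\lesssim S(x)$ whenever $\rho(x-y)\le\sigma d$. Taking $x=y$ gives $G(\sigma)\lesssim S(y)$, which proves the first claim.

For the second claim we may assume that $0<S(y)<\infty$. Averaging over $x\in B(y,\sigma d)$ instead gives, for $0<\sigma\le1$,

$$
G(\sigma)^{p_0}\lesssim\langle S^{p_0}\rangle_{B(y,\sigma d)}\le\sigma^{-\gamma}\langle S^{p_0}\rangle_{B(y,d)}\le2\sigma^{-\gamma}\lambda^{p_0}.
$$

Use the first bound on $G$ for $\sigma<\tau$ and the second for $\sigma\ge\tau$. Since $\gamma/p_0=\alpha+\gamma/2>\alpha$, for every $\tau>0$ we get

$$
V(y,d)\lesssim S(y)\int_0^\tau\sigma^\alpha\frac{d\sigma}\sigma+\lambda\int_\tau^\infty\sigma^{\alpha-\gamma/p_0}\frac{d\sigma}\sigma
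\lesssim\tau^\alpha\big(S(y)+\lambda\tau^{-\gamma/p_0}\big).
$$

Choose $\tau=(\lambda/S(y))^{p_0/\gamma}$. As $\alpha p_0/\gamma=1-p_0/2$, the last expression equals $2\lambda^{1-p_0/2}S(y)^{p_0/2}$. ∎

### Step 4. Conclusion

For every measurable $w\ge0$, Tonelli's theorem gives

$$
\int_{\mathbb R^n}T^2w\,dx=\int_{\mathbb R^n}\int_0^\infty H_r(y)^2\,\langle w\rangle_{B(y,r)}\,\frac{dr}r\,dy. \tag{5}
$$

**The range $2\le p<\infty$.** By (5), the first claim of Lemma 2, Hölder's inequality and (M),

$$
\int T^2w\lesssim\int S^2\,Mw\lesssim\|S\|_p^2\,\|w\|_{(p/2)'} .
$$

Thus $\|T\|_p\lesssim\|S\|_p$ by duality. Now (4) and (LP) give $\|D_\alpha f\|_p\lesssim\|f\|_p$.

**The range $p_0\le p<2$.** Put $\Theta(a)=\min(a^2,a^{p_0})$. Fix $\lambda>0$ and let

$$
E=\big\{M(S^{p_0}\mathbf 1_{\{S>\lambda\}})\le\lambda^{p_0}\big\},\qquad d(y)=\inf_{x\in E}\rho(x-y).
$$

By (M),

$$
|E^c|\lesssim\int_{\{S>\lambda\}}(S/\lambda)^{p_0}\le\int\Theta(S/\lambda). \tag{6}
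$$

If $d>d(y)$, then $B(y,d)$ meets $E$, so $\langle S^{p_0}\rangle_{B(y,d)}\le2\lambda^{p_0}$. Applying both claims of Lemma 2 and letting $d\downarrow d(y)$, we obtain

$$
V(y,d(y))^2\lesssim\lambda^2\,\Theta(S(y)/\lambda).
$$

(If $E$ is empty, read $d(y)=\infty$ and $V(y,\infty)=0$.)

Now take $w=\mathbf 1_E$ in (5). The average $\langle w\rangle_{B(y,r)}$ is at most $1$, and it vanishes for $r\le d(y)$. Therefore

$$
\int_ET^2\le\int V(y,d(y))^2\,dy\lesssim\lambda^2\int\Theta(S/\lambda). \tag{7}
$$

By (6), (7) and Chebyshev's inequality, $|\{T>\lambda\}|\lesssim\int\Theta(S/\lambda)$. The same bound is trivial for $|\{S>\lambda\}|$. Since $\Theta(Ca)\le C^2\Theta(a)$ for $C\ge1$, inequality (4) now gives (1).

Because $\Theta(a)\le a^{p_0}$, (1) and (LP) yield

$$
\lambda^{p_0}|\{D_\alpha f>\lambda\}|\lesssim\|S\|_{p_0}^{p_0}\lesssim\|f\|_{p_0}^{p_0},
$$

which is part 2. For $p_0<p<2$, multiply (1) by $p\lambda^{p-1}$ and integrate:

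$$
\|D_\alpha f\|_p^p\lesssim\int_{\mathbb R^n}\int_0^\infty\lambda^{p-1}\Theta(S/\lambda)\,d\lambda\,dx
=\Big(\frac1{p-p_0}+\frac1{2-p}\Big)\|S\|_p^p\lesssim\|f\|_p^p .
$$

This proves the theorem for Schwartz functions.

**General $f\in L^p$.** Put $\eta=\phi*\psi$. By (2), for Schwartz $f$,

$$
I_\alpha f(\cdot+h)-I_\alpha f=k_h*f,\qquad k_h=\int_0^\infty t^\alpha\big(\eta_t(\cdot+h)-\eta_t\big)\frac{dt}t .
$$

Since $\|\eta_t(\cdot+h)-\eta_t\|_1\lesssim\min(1,\rho(h)/t)$, we have $\|k_h\|_1\lesssim\rho(h)^\alpha$. So the differences defining $D_\alpha f$ extend continuously to $L^p$, even when $I_\alpha f$ itself is not defined.

If Schwartz functions $g_j$ tend to $f$ in $L^p$, then $k_h*g_j(x)\to k_h*f(x)$ in $L^p_{\rm loc}(dx\,dh)$, hence almost everywhere along a subsequence. Along it, Fatou's lemma gives $D_\alpha f\le\liminf D_\alpha g_j$ almost everywhere. Both estimates therefore pass to $f$. ∎

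## 4. Other powers and weights

The argument gives more with no further work. This section is not needed for Theorem 1.

For $1\le q<\infty$ and a Schwartz function $f$, keep $u$ and $s_t$ as above and put

$$
D_{\alpha,q}f(x)=\left(\int\frac{|u(x+h)-u(x)|^q}{\rho(h)^{\gamma+\alpha q}}\,dh\right)^{1/q},\qquad
S_q=\left(\int_0^\infty s_t^q\,\frac{dt}t\right)^{1/q}.
$$

**Proposition 3.** *Let $0<\alpha<1$, $1\le q<\infty$ and $1/p=1/q+\alpha/\gamma$, where $p\le1$ is allowed. For every locally integrable $w\ge0$ and every $\lambda>0$,*

$$
\lambda^p\int_{\{D_{\alpha,q}f>\lambda\}}w\lesssim\int S_q^p\,Mw .
$$

*Proof.* In Steps 2 and 3, and in the definition of $E$, replace $2,p_0,S$ by $q,p,S_q$. Minkowski's inequality still applies. The two relations between exponents become $\gamma/p=\alpha+\gamma/q$ and $\alpha p/\gamma=1-p/q$. Thus

$$
D_{\alpha,q}f\lesssim T+S_q,\qquad V(y,d(y))^q\lesssim\lambda^{q-p}S_q(y)^p .
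$$

The analogue of (5), applied to $w\mathbf 1_E$, gives $\int_ET^qw\lesssim\lambda^{q-p}\int S_q^pMw$.

The Fefferman–Stein inequality $\int_{\{MF>a\}}w\lesssim a^{-1}\int|F|\,Mw$ [6] holds for $\rho$-balls by the usual Vitali covering proof. It gives $\int_{E^c}w\lesssim\lambda^{-p}\int S_q^pMw$. Chebyshev's inequality and the bound $w\le Mw$ a.e. finish the proof. ∎

Since $\psi$ is a Schwartz function, $\sup_ts_t\lesssim Mf$. For $q\ge2$ this gives $S_q\lesssim S^{2/q}(Mf)^{1-2/q}$. Taking $w=1$, we get $\|D_{\alpha,q}f\|_{L^{p,\infty}}\lesssim\|f\|_p$ when $q\ge2$ and the exponent $p$ of Proposition 3 exceeds $1$. For $\rho(x)=|x|$ this is the endpoint inequality of Wang [13].

## Appendix. The standard derivation of (LP)

We use the Hilbert-valued Calderón–Zygmund theorem for non-isotropic dilations [9]. It says that a convolution operator bounded from $L^2$ to $L^2(\mathcal H)$ is bounded from $L^p$ to $L^p(\mathcal H)$ for $1<p<\infty$, provided that its kernel satisfies

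$$
\|K(x)\|_{\mathcal H}\lesssim\rho(x)^{-\gamma},\qquad
\|K(x-h)-K(x)\|_{\mathcal H}\lesssim\frac{\rho(h)}{\rho(x)^{\gamma+1}}\quad\text{for }\rho(x)\ge2\rho(h).
$$

Take $\mathcal H=L^2(B(0,2)\times(0,\infty),dz\,dt/t)$ and $K(x)(z,t)=t^{-\gamma}\psi(A_t^{-1}x+z)$. Then $S=c\|K*f\|_{\mathcal H}$. By the theorems of Tonelli and Plancherel,

$$
\|S\|_2^2=\int|\hat f(\xi)|^2\int_0^\infty|\hat\psi(A_t\xi)|^2\,\frac{dt}t\,d\xi\lesssim\|f\|_2^2 .
$$

For every $N$ we have $|K(x)(z,t)|\lesssim t^{-\gamma}(1+\rho(x)/t)^{-N}$. If $\rho(x)\ge2\rho(h)$, the mean value theorem and $|h_j|\le\rho(h)^{a_j}$ bound $|K(x-h)(z,t)-K(x)(z,t)|$ by the same quantity times $\sum_j(\rho(h)/t)^{a_j}$. Taking norms in $\mathcal H$ with $N$ large, and using $a_j\ge1$, gives both kernel conditions.

## References

[1] N. Aguilera and C. Segovia, *Weighted norm inequalities relating the $g_\lambda^*$ and the area functions*, Studia Math. 61 (1977), 293–303.

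[2] A. P. Calderón and A. Torchinsky, *Parabolic maximal functions associated with a distribution*, Adv. Math. 16 (1975), 1–64.

[3] S. Chanillo and R. L. Wheeden, *Inequalities for Peano maximal functions and Marcinkiewicz integrals*, Duke Math. J. 50 (1983), 573–603.

[4] R. R. Coifman and G. Weiss, *Analyse harmonique non-commutative sur certains espaces homogènes*, Lecture Notes in Math. 242, Springer, 1971.

[5] C. Fefferman, *Inequalities for strongly singular convolution operators*, Acta Math. 124 (1970), 9–36.

[6] C. Fefferman and E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.

[7] G. B. Folland and E. M. Stein, *Hardy Spaces on Homogeneous Groups*, Math. Notes 28, Princeton Univ. Press, 1982.

[8] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[9] N. M. Rivière, *Singular integrals and multiplier operators*, Ark. Mat. 9 (1971), 243–278.

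[10] S. Sato, *Weak type estimates for functions of Marcinkiewicz type with fractional integrals of mixed homogeneity*, Math. Scand. 125 (2019), 135–162; arXiv:1708.07343.

[11] A. Seeger, *A note on Triebel–Lizorkin spaces*, Banach Center Publ. 22 (1989), 391–400.

[12] E. M. Stein, *The characterization of functions arising as potentials*, Bull. Amer. Math. Soc. 67 (1961), 102–104.

[13] L. Wang, *A weak inequality in fractional homogeneous Sobolev spaces*, arXiv:2312.14662.
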